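\documentclass[11pt]{article}
\usepackage[left=24mm,right=24mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\hilbert}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\hs}{\mathcal{S}_2^\dag}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dop}{d_2^{\mathrm{op}}}
\newcommand{\dhs}{d_2^{\mathrm{HS}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Optimal Gaussian approximation for the power spectrum operators of Hilbert-valued spherical random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

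\begin{abstract}
We determine the order of the Wasserstein distance between the sample power spectrum operator of an isotropic Gaussian Hilbert-valued spherical random field and its Gaussian counterpart. The upper and lower bounds match for every multipole, every spectrum and every unitarily invariant norm. In operator norm the normalized error is always of order $\ell^{-1/2}$. In Hilbert-Schmidt norm we obtain a necessary and sufficient condition for the high-frequency central limit theorem and, for spectra of fixed shape, the exact asymptotic constant. We also find the order of the error in the smooth distance of Gin\'e and Le\'on.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An isotropic Gaussian field on the sphere is usually observed only once. Inference on its power spectrum therefore rests on the $2\ell+1$ independent harmonic coefficients available at a multipole $\ell$, and on the \emph{high-frequency} limit $\ell\to\infty$ (see \cite[Chapter 8]{MP}). Caponera \cite{Cap} extended this theory to fields with values in a Hilbert space, whose power spectrum is a sequence of nuclear operators $\mathscr F_\ell$. The main result there, \cite[Theorem 3]{Cap}, bounds by $O(\ell^{-1/2})$ the $d_2$-distance of \cite{BC} between the normalized sample power spectrum operator $F_\ell$ and a Gaussian operator $Z_\ell$ with the same covariance.

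Bassetti, Bourguin, Campese and Peccati \cite{BBCP} have since shown that this distance does not metrize convergence in law in infinite dimensions, and they list \cite{Cap} among the affected papers. Weak convergence to a given Gaussian law can be recovered by other means \cite{DZ,VZ}. At high frequency, however, $Z_\ell$ moves with $\ell$ and need not converge, so one needs bounds in a stronger distance that are uniform in the spectrum.

A second line of research concerns Wishart matrices of dimension $d$ with $n$ degrees of freedom. Their Gaussian approximation holds in total variation exactly when $d^3=o(n)$ \cite{BDER,JL}. For the identity covariance, Wasserstein bounds of order $\sqrt{d^3/n}$ in Hilbert-Schmidt norm are known, see \cite{NZ,Mik,FK}. For a general covariance, the bound of Gaunt and Ouimet \cite[Proposition 4.1]{GO} involves the dimension and the inverse of the smallest eigenvalue. The closest result we know that remains useful in infinite dimensions is the bound of Fang, Su, Wang and Wang \cite[Theorem 2.1]{FSWW}, which holds for general sums of independent vectors. For the eigenvalue decay of Brownian motion it gives the rate $n^{-1/4}\sqrt{\log n}$; we shall see that the true rate is $n^{-1/2}$.

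In this paper, we find the order of the error for every $\ell$ and every nonzero $\mathscr F_\ell$. Section \ref{sec:back} fixes the notation. In Section \ref{sec:coupling}, we construct a coupling that controls all the singular values of $F_\ell-Z_\ell$ at once. In Section \ref{sec:high}, we prove that this coupling is \emph{optimal up to constants in every unitarily invariant norm} (Theorem \ref{thm:main}), and we deduce a necessary and sufficient condition for the central limit theorem. We then treat the two versions of the $d_2$-distance (Theorem \ref{thm:smooth}) and compute the exact constant for the quadratic Wasserstein distance (Theorem \ref{thm:constant}). The Appendix contains an estimate on chi-square quantiles. The proofs apply without change to the sample covariance operator of any number of independent, identically distributed centered Gaussian variables.

\section{Notation and background}\label{sec:back}

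Let $\hilbert$ be a separable real Hilbert space. We write $\|\cdot\|_q$, $1\le q\le\infty$, for the Schatten norms and $\hs$ for the Hilbert space of self-adjoint Hilbert-Schmidt operators. The letters $c,C$ denote positive universal constants, which may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

\paragraph{Power spectrum operators} We work under the following assumption.

\begin{condition}\label{cond}
$T=\{T(x),\ x\in\mathbb S^2\}$ is a centered, jointly measurable, isotropic Gaussian $\hilbert$-valued random field, and its power spectrum operators are nonzero.
\end{condition}

By \cite[Theorem 1]{Cap}, $T=\sum_{\ell,m}a_{\ell,m}Y_{\ell,m}$, where the $Y_{\ell,m}$ are the real spherical harmonics and the $a_{\ell,m}$ are independent centered Gaussian variables with nuclear covariance operator $\mathscr F_\ell$. Set $n=2\ell+1$, $\mathcal C_\ell=\|\mathscr F_\ell\|_1$, $\sigma_\ell^2=\|\mathscr F_\ell\|_2^2+\mathcal C_\ell^2$ and
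$$
\hat{\mathscr F}_\ell=\frac1n\sum_{m=-\ell}^{\ell}a_{\ell,m}\otimes a_{\ell,m},\qquad F_\ell=\frac{\sqrt n}{\sigma_\ell}(\hat{\mathscr F}_\ell-\mathscr F_\ell).
$$
Let $Z_\ell$ be the centered Gaussian element of $\hs$ with the same covariance as $F_\ell$. Then $\Ex\|F_\ell\|_2^2=\Ex\|Z_\ell\|_2^2=1$ and $\sigma_\ell\asymp\mathcal C_\ell$. We do not assume that $\mathscr F_\ell$ is injective.

\paragraph{Symmetric norms} Let $s_1(A)\ge s_2(A)\ge\cdots$ be the singular values of a compact operator $A$. A \emph{symmetric gauge} $\Phi$ is a norm on finitely supported sequences that is invariant under permutations and changes of sign. We extend it to all sequences as the supremum over truncations, possibly infinite, and put $\|A\|_\Phi=\Phi(s(A))$. These are the unitarily invariant norms. They include the Schatten norms and the Ky Fan norms $\|A\|_{[k]}=\sum_{j\le k}s_j(A)$. We use the following facts from \cite[Chapters III and IV]{Bha}.
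\begin{itemize}
\item $s_{i+j-1}(A+B)\le s_i(A)+s_j(B)$ and $s_{i+j-1}(AB)\le s_i(A)s_j(B)$.
\item (Pinching) The trace norms of disjoint diagonal blocks of $A$ sum to at most $\|A\|_1$.
\item (Ky Fan dominance) If $x,y$ are nonnegative nonincreasing sequences and $\sum_{j\le k}x_j\le\sum_{j\le k}y_j$ for all $k$, then $\Phi(x)\le\Phi(y)$.
\end{itemize}

\paragraph{Distances} For $\hs$-valued random variables and $1\le p<\infty$, let
$$
\W_p^\Phi(F,G)=\inf\big(\Ex\|F-G\|_\Phi^p\big)^{1/p},
$$
the infimum being over all couplings. For the $q$-Schatten norm we write $\W_p^{(q)}$. We define $\dhs(F,G)$ as the supremum of $|\Ex h(F)-\Ex h(G)|$ over $h\in C^2(\hs)$ whose gradient has norm at most $1$ and whose Hessian has \emph{Hilbert-Schmidt} norm at most $1$. If the \emph{operator} norm of the Hessian is used instead, we write $\dop$. The first is the distance of \cite{BC}, on which the proof in \cite{Cap} relies. The second is a variant of the distance of Gin\'e and Le\'on \cite{GL}, and it does metrize convergence in law (see \cite{BBCP}).

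\paragraph{Matrix form} Once $\ell$ is fixed, we write $\Sigma=\mathscr F_\ell$, $\hat\Sigma=\hat{\mathscr F}_\ell$, $X=\sigma_\ell F_\ell$ and $Y=\sigma_\ell Z_\ell$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $\Sigma$, followed by zeros if the rank is finite. In a basis $\{e_j\}$ of eigenvectors,
\begin{equation}\label{eq:model}
X_{ij}=\sqrt{\lambda_i\lambda_j}\,M_{ij},\qquad M_{ij}=\frac{\langle g_i,g_j\rangle-n\delta_{ij}}{\sqrt n},\qquad Y_{ij}=\sqrt{\lambda_i\lambda_j}\,N_{ij}.
\end{equation}
Here the $g_i$ are independent standard Gaussian vectors of $\mathbb R^n$, and $N$ is symmetric with independent entries $N_{ij}\sim\mathcal N(0,1+\delta_{ij})$, $i\ge j$. These laws make sense for any $n\ge1$ and any summable nonnegative sequence, which we call the \emph{spectrum}. Let $P_k$ be the projection onto the span of $e_1,\dots,e_k$. A direct computation gives
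\begin{equation}\label{eq:third}
\sqrt n\,\Ex[M_{ij}M_{jk}M_{ki}]=1+\delta_{ij}+\delta_{jk}+\delta_{ki}+4\delta_{ij}\delta_{jk},\qquad\text{so}\qquad \Ex\Tr X^3\ge\frac{(\Tr\Sigma)^3}{\sqrt n}.
\end{equation}

\section{A coupling for the sample power spectrum operator}\label{sec:coupling}

All our bounds are expressed through the tails of the spectrum.

\begin{definition}
For $k\ge1$, let $r_k=\sum_{j\ge k}\lambda_j$ and $\tau_k=\sum_j\min(\lambda_j,\lambda_k)=k\lambda_k+r_{k+1}$. The \emph{error profile} at the multipole $\ell$ is the sequence $\eps=(\eps_k)_{k\ge1}$ given by
$$
\eps_k=\begin{cases}\tau_k/\sqrt n& k\le n\\ \sqrt{\lambda_k\tau_k}& k>n.\end{cases}
$$
\end{definition}

Note that $\tau_1=r_1=\mathcal C_\ell$, that $\tau_k$ decreases to $0$, and that
\begin{equation}\label{eq:tau}
k\lambda_k\le\tau_k,\qquad r_k\le\tau_k\le 2r_{\lceil k/2\rceil}.
\end{equation}
We can write $\eps_k=\sqrt{\tau_k}\,\beta_k$, with $\beta_k=\sqrt{\tau_k/n}$ for $k\le n$ and $\beta_k=\sqrt{\lambda_k}$ for $k>n$. By \eqref{eq:tau}, both $\beta$ and $\eps$ are nonincreasing.

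\begin{proposition}[Coupling]\label{prop:coupling}
There are a coupling of $X$ and $Y$ and a random variable $\Xi\ge1$, with $\|\Xi\|_{L^p}\le Cp$ for all $p\ge1$, such that almost surely
$$
s_k(X-Y)\le C\,\Xi\,\eps_{\lceil k/6\rceil}\quad\text{for all }k\ge1,\qquad \|Y\|_\infty\le3\sqrt{\Xi\lambda_1r_1}.
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
The construction is based on Bartlett's decomposition \cite{Bar}. Apply the Gram-Schmidt procedure to $g_1,\dots,g_n$ and express all the $g_i$ in the resulting basis of $\mathbb R^n$. This gives a lower triangular array with $n$ columns and independent entries. Those below the diagonal are standard Gaussian, and the $j$-th diagonal entry is the square root of a $\chi^2_{n-j+1}$ variable.

We build such an array from $N$. Let $L$ be the strictly lower triangular part of $N$, and let $Q_\nu$ be the increasing map that carries $\mathcal N(0,1)$ to $\chi^2_\nu$. Set $\chi_j=Q_{n-j+1}(N_{jj}/\sqrt2)^{1/2}$ for $j\le n$, $\chi_j=0$ for $j>n$, and $B=LP_n+\diag(\chi_j)$. Then $M=(BB^\top-nI)/\sqrt n$ has the law prescribed in \eqref{eq:model}, and entrywise
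\begin{equation}\label{eq:diff}
M-N=n^{-1/2}LP_nL^\top+LD+DL^\top+D',
\end{equation}
where $D$ and $D'$ are diagonal, with $D_j=\chi_j/\sqrt n-1$ and $D'_j=(\chi_j^2-n)/\sqrt n-N_{jj}$.

Define
$$
\Xi=\sup_{j\ge1}\max\big\{1,\ \|P_jL\|_\infty^2/j,\ N_{jj}^2/j\big\}.
$$
A $j\times j$ standard Gaussian matrix has expected norm at most $2\sqrt j$ \cite{DS}, and by Jensen's inequality so does $P_jL$. Gaussian concentration gives $\operatorname P(\Xi>(2+t)^2)\le3\sum_je^{-jt^2/4}$, whence $\|\Xi\|_{L^p}\le Cp$.

For $j\le n$, Lemma \ref{lem:chi} in the Appendix and the inequality $\sqrt n-\sqrt{n-j+1}\le\sqrt j$ yield
$$
|\chi_j^2-n-\sqrt nN_{jj}|\le C(1+N_{jj}^2)+j+\sqrt j\,|N_{jj}|\le C\,\Xi j.
$$
Hence $|\chi_j^2-n|\le\sqrt{n\Xi j}+C\,\Xi j$. Now $|\chi_j-\sqrt n|$ is bounded both by $|\chi_j^2-n|/\sqrt n$ and by $|\chi_j^2-n|^{1/2}$. Using the first bound if $\Xi j\le n$ and the second otherwise, we get $|\chi_j-\sqrt n|\le C\sqrt{\Xi j}$. For $j>n$ we have $D_j=-1$ and $|D_j'|\le\sqrt n+\sqrt{\Xi j}$. Thus, for all $j$,
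\begin{equation}\label{eq:D}
|D_j|\le C\sqrt{\Xi\,(j\wedge n)/n},\qquad |D_j'|\le C\,\Xi\sqrt{j(j\wedge n)/n}.
\end{equation}
By \eqref{eq:tau}, $\sqrt{\lambda_j}|D_j|\le C\sqrt\Xi\,\beta_j$ and $\lambda_j|D'_j|\le C\,\Xi\,\eps_j$.

Let $K=\Sigma^{1/2}L$. Since $\Sigma(I-P_{k-1})=\sum_{j\ge k}(\lambda_j-\lambda_{j+1})(P_j-P_{k-1})$,
$$
s_k(K)^2\le\|(I-P_{k-1})K\|_\infty^2\le\sum_{j\ge k}(\lambda_j-\lambda_{j+1})\|P_jL\|_\infty^2\le\Xi\sum_{j\ge k}j(\lambda_j-\lambda_{j+1})=\Xi\,\tau_k.
$$
By \eqref{eq:diff},
$$
X-Y=n^{-1/2}KP_nK^*+K(D\Sigma^{1/2})+(D\Sigma^{1/2})K^*+\Sigma D'.
$$
The first term has rank at most $n$, so its $k$-th singular value is at most $\Xi\eps_k$ for every $k$. The $k$-th singular value of the last term and the $(2k-1)$-th singular values of the two middle terms are at most $C\,\Xi\eps_k$. Therefore $s_{6k-5}(X-Y)\le C\,\Xi\eps_k$.

Finally, $Y=K\Sigma^{1/2}+\Sigma^{1/2}K^*+\diag(\lambda_jN_{jj})$, and each of these terms has norm at most $\sqrt{\Xi\lambda_1r_1}$.
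\end{proof}

\section{High-frequency asymptotics}\label{sec:high}

\subsection{Optimal functional CLT in Wasserstein distance}

Our main result says that the error profile gives the distance between $F_\ell$ and $Z_\ell$ in every unitarily invariant norm.

\begin{theorem}\label{thm:main}
Under Condition \ref{cond}, for every integer $\ell\ge0$, every symmetric gauge $\Phi$ and every $1\le p<\infty$,
$$
c\,\frac{\Phi(\eps)}{\mathcal C_\ell}\le\W_1^\Phi(F_\ell,Z_\ell)\le\W_p^\Phi(F_\ell,Z_\ell)\le Cp\,\frac{\Phi(\eps)}{\mathcal C_\ell}.
$$
\end{theorem}

\begin{corollary}[Schatten norms]\label{cor:schatten}
For $2\le q\le\infty$, up to constants that depend only on $p$,
$$
\W_p^{(q)}(F_\ell,Z_\ell)\asymp\frac{\|(r_1,\dots,r_{2\ell+1})\|_{\ell^q}}{\mathcal C_\ell\sqrt{2\ell+1}}.
$$
In particular,
$$
\W_p^{(\infty)}(F_\ell,Z_\ell)\asymp\frac1{\sqrt{2\ell+1}},\qquad
\W_p^{(2)}(F_\ell,Z_\ell)^2\asymp\frac1{2\ell+1}\sum_{k=1}^{2\ell+1}\Big(\frac{r_k}{\mathcal C_\ell}\Big)^2.
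$$
\end{corollary}

Indeed, $\sum_{k>n}\eps_k^2\le\tau_nr_{n+1}\le n\eps_n^2$. For finite $q\ge2$ this gives $\sum_{k>n}\eps_k^q\le n\eps_n^q\le\sum_{k\le n}\eps_k^q$, and \eqref{eq:tau} allows us to replace $\tau_k$ by $r_k$. For $q=\infty$ the norm of $\eps$ is $\eps_1$.

\begin{corollary}[Criterion for the CLT]\label{cor:iff}
Write $r_{k;\ell}$ for the tails of the spectrum of $\mathscr F_\ell$. As $\ell\to\infty$, the following are equivalent:
\begin{enumerate}
\item[(i)] $r_{\lceil\eta\ell\rceil;\ell}/\mathcal C_\ell\to0$ for every $\eta>0$;
\item[(ii)] $\W^{(2)}_p(F_\ell,Z_\ell)\to0$ for every $1\le p<\infty$;
\item[(iii)] the bounded Lipschitz distance in $\hs$ between the laws of $F_\ell$ and $Z_\ell$ tends to $0$.
\end{enumerate}
\end{corollary}

Since $r_{k;\ell}/\mathcal C_\ell$ is nonincreasing in $k$ and at most $1$, Corollary \ref{cor:schatten} shows that (i) is equivalent to $\W_p^{(2)}\to0$ for any one $p$. The second moments of $F_\ell$ and $Z_\ell$ equal $1$, so truncating the test functions shows that (iii) is equivalent to $\W_1^{(2)}\to0$.

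\begin{remark}
Condition (i) can fail. Any sequence of nonnegative nuclear operators with $\sum_\ell(2\ell+1)\mathcal C_\ell<\infty$ is the power spectrum of an isotropic Gaussian field. If the eigenvalues of $\mathscr F_\ell$ are proportional to $e^{-j/(\ell+1)}$, then $\mathscr F_\ell$ can be taken positive definite, as in \cite{Cap}, and yet the laws of $F_\ell$ and $Z_\ell$ stay apart in $\hs$. In operator norm, on the other hand, the rate $\ell^{-1/2}$ holds for every field and is never improved.
\end{remark}

\begin{remark}\label{rem:power}
If $\lambda_j$ is of order $\mathcal C_\ell\,j^{-\alpha}$, uniformly in $\ell$, the order of $\W_p^{(2)}(F_\ell,Z_\ell)$ is
$$
n^{-1/2}\quad(\alpha>3/2),\qquad \sqrt{(\log n)/n}\quad(\alpha=3/2),\qquad n^{1-\alpha}\quad(1<\alpha<3/2).
$$
For comparison, \cite[Theorem 2.1]{FSWW} bounds $\W_2^{(2)}(F_\ell,Z_\ell)^2$ by a quantity of order $\sum_{i,j}\min(\lambda_i\lambda_j/\mathcal C_\ell^2,1/n)$. This gives the rate $n^{-(\alpha-1)/(2\alpha)}\sqrt{\log n}$, which is slower for every $\alpha>1$.
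\end{remark}

The lower bound in Theorem \ref{thm:main} needs a lemma. It detects the non-Gaussianity of $X$ through the trace of its cube, a statistic used in the same spirit in \cite{BDER}. The coupling of Section \ref{sec:coupling} serves to make this statistic Lipschitz without loss.

\begin{lemma}\label{lem:cubic}
If $k\le n$ and $k\lambda_1\le r_1$, every coupling of $X$ and $Y$ satisfies $\Ex\|X-Y\|_{[k]}\ge c\,kr_1/\sqrt n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cubic}]
By homogeneity, assume $r_1=1$. Put $f(x)=\Tr x^3$ and $w(x)=3\max(\|x\|_\infty^2,\|x\|_2^2/k)$. We have $f(x)-f(y)=\Tr[(x-y)(x^2+xy+y^2)]$ and $|\Tr(uz)|\le\|u\|_{[k]}\max(\|z\|_\infty,\|z\|_1/k)$. Hence
$$
|f(x)-f(y)|\le\max(w(x),w(y))\,\|x-y\|_{[k]}.
$$
For $b>0$, the restriction of $f$ to $\{w\le b/k\}$ therefore extends to a function $\tilde f$ on $\hs$ that is $(b/k)$-Lipschitz for $\|\cdot\|_{[k]}$.

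Consider first the coupling of Proposition \ref{prop:coupling}. As $\eps_1=n^{-1/2}$ and $\lambda_1\le1/k$, it satisfies
$$
\|X-Y\|_{[k]}\le C\,\Xi k/\sqrt n,\qquad \|X\|_\infty+\|Y\|_\infty\le C\,\Xi/\sqrt k.
$$
The variables $\|X\|_2^2$ and $\|Y\|_2^2$ have mean at most $2$ and lie in the sum of the Wiener chaoses of order at most $4$. By hypercontractivity their $L^4$-norms are at most $C$. Thus $\bar w=\max(w(X),w(Y))$ satisfies $\|\bar w\|_{L^4}\le C/k$. The increments of $f$ and $\tilde f$ between $X$ and $Y$ agree unless $\bar w>b/k$, so
$$
\Ex\big|f(X)-f(Y)-\tilde f(X)+\tilde f(Y)\big|\le2\,\Ex\big[\bar w\,\mathbf 1_{\{\bar w>b/k\}}\|X-Y\|_{[k]}\big]\le\frac{2k}b\,\Ex\big[\bar w^2\|X-Y\|_{[k]}\big]\le\frac C{b\sqrt n}.
$$
By \eqref{eq:third} and the symmetry of the law of $Y$, $\Ex f(X)-\Ex f(Y)\ge n^{-1/2}$. For a large universal $b$ we obtain $\Ex\tilde f(X)-\Ex\tilde f(Y)\ge\frac12n^{-1/2}$.

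This last inequality involves only the marginal laws. For an arbitrary coupling, its left-hand side is at most $(b/k)\,\Ex\|X-Y\|_{[k]}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:coupling} gives $\|X-Y\|_{[k]}\le C\,\Xi\sum_{j\le k}\eps_j$ for all $k$. The upper bound follows by Ky Fan dominance.

For the lower bound, take any coupling and write $H=X-Y$. We shall prove that
\begin{equation}\label{eq:kyfan}
\Ex\|H\|_{[k]}\ge c\sum_{j\le k}\eps_j\qquad\text{for all }k\ge1.
\end{equation}
This is enough, because Jensen's inequality and Ky Fan dominance then give $\Ex\Phi(s(H))\ge\Phi(\Ex s(H))\ge c\,\Phi(\eps)$.

We repeatedly lower the spectrum. If $0\le\mu_j\le\lambda_j$ and $J=\diag(\sqrt{\mu_j/\lambda_j})$, with $0/0=0$, then $(JXJ,JYJ)$ is a coupling for the spectrum $(\mu_j)$, and $s_j(JHJ)\le s_j(H)$ for all $j$.

\emph{The case $k\le n$.} The spectrum $\mu_j=\min(\lambda_j,\lambda_k)$ has sum $\tau_k\ge k\mu_1$. Lemma \ref{lem:cubic} gives
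\begin{equation}\label{eq:lowtail}
\Ex\|H\|_{[k]}\ge c\,k\tau_k/\sqrt n\ge c\,kr_{k+1}/\sqrt n.
\end{equation}
Next, let $m$ run over the powers of two $1,2,4,\dots$ with $2m-1\le k$, and set $I_m=\{m,\dots,2m-1\}$. Apply Lemma \ref{lem:cubic}, with $m$ in place of $k$, to the spectrum equal to $\lambda_{2m-1}$ on $I_m$ and to $0$ elsewhere. It shows that the diagonal block of $H$ indexed by $I_m$ has expected trace norm at least $c\,m^2\lambda_{2m-1}/\sqrt n$. By pinching,
\begin{equation}\label{eq:lowhead}
\Ex\|H\|_{[k]}\ge\Ex\|P_kHP_k\|_1\ge\frac c{\sqrt n}\sum_mm^2\lambda_{2m-1}\ge\frac c{\sqrt n}\sum_{i\le k}i\lambda_i.
\end{equation}
In the last step we used that the intervals $[2m-1,4m-2]$ cover $\{1,\dots,k\}$. Since $\sum_{j\le k}\tau_j=\sum_{i\le k}(2i-1)\lambda_i+kr_{k+1}$, \eqref{eq:lowtail} and \eqref{eq:lowhead} prove \eqref{eq:kyfan} for $k\le n$.

\emph{The case $k>n$.} Here the obstruction is that $\hat\Sigma$ has rank at most $n$. We claim that, for a universal integer $b\ge2$,
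\begin{equation}\label{eq:rank}
\Ex s_j(H)\ge c\,\eps_{bj}\qquad\text{for all }j\ge n.
\end{equation}
Put $t=bj$. We may assume $\eps_t>0$. Let $(X',Y')$ be the induced coupling for the spectrum $\mu_i=\min(\lambda_i,\lambda_t)$. The operator $X'+\sqrt n\diag(\mu_i)$ has rank at most $n\le j$, and $\sqrt n\lambda_t\le\eps_t/\sqrt b$ by \eqref{eq:tau}. Therefore
$$
s_j(H)\ge s_j(X'-Y')\ge s_{2j}(Y')-\eps_t/\sqrt b.
$$
Write $s=s_{2j}(Y')$ and $u=\|Y'\|_\infty$. By Proposition \ref{prop:coupling}, $\|u\|_{L^3}\le C\sqrt{\lambda_t\tau_t}=C\eps_t$. Summing the variances of the entries of $P_tY'$, which has rank at most $t$, we find
$$
t\eps_t^2\le\Ex\|P_tY'\|_2^2\le2j\,\Ex u^2+t\,\Ex s^2.
$$
So $\Ex s^2\ge\eps_t^2/2$ once $b$ is large. Since $s\le u$, we also have $\Ex s^2\le(\Ex s)^{1/2}(\Ex u^3)^{1/2}$. Hence $\Ex s\ge c\,\eps_t$, with $c$ independent of $b$. Increasing $b$ if necessary gives \eqref{eq:rank}.

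Finally, $\eps$ is nonincreasing, so for $k>n$
$$
\sum_{i\le k}\eps_i\le b\sum_{i\le n}\eps_i+b\sum_{j=n}^k\eps_{bj}\le C\,\Ex\|H\|_{[n]}+C\sum_{j=n}^k\Ex s_j(H)\le C\,\Ex\|H\|_{[k]}.
$$
This completes the proof of \eqref{eq:kyfan}.
\end{proof}

\subsection{Quantitative CLT in the smooth distances}

We now return to the smooth distances, the setting of \cite[Theorem 3]{Cap}.

\begin{theorem}\label{thm:smooth}
Under Condition \ref{cond}, for every integer $\ell\ge0$,
\begin{equation}\label{eq:dop}
\dop(F_\ell,Z_\ell)\asymp\frac1{\sqrt{2\ell+1}}\sum_{k=1}^{2\ell+1}\frac1{\sqrt k}\Big(\frac{r_k}{\mathcal C_\ell}\Big)^2,
\end{equation}
and
\begin{equation}\label{eq:dhs}
\dhs(F_\ell,Z_\ell)\le\frac{\|\mathscr F_\ell\|_2}{\sigma_\ell\sqrt{2\ell+1}}\le\frac1{\sqrt{2(2\ell+1)}}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eq:dop}, $\dop(F_\ell,Z_\ell)\to0$ is also equivalent to the conditions of Corollary \ref{cor:iff}. So the bound of \cite[Theorem 3]{Cap} does not extend to $\dop$. For the spectra of Remark \ref{rem:power}, $\dop$ is of order $n^{-1/2}$ exactly when $\alpha>5/4$.
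\end{remark}

\begin{remark}
Inequality \eqref{eq:dhs} is an instance of the carr\'e du champ bound of \cite{BC}. We include it because it implies \cite[Theorem 3]{Cap}, whose right-hand side exceeds $(3+\sqrt3)/\sqrt{2\ell+1}$. Its order is optimal when $\mathscr F_\ell$ is a multiple of a projection of rank $d\le n$, since then $\dhs\ge\dop/d\ge c/\sqrt{nd}$. We do not determine the order of $\dhs$ for general spectra.
\end{remark}

For the lower bound in \eqref{eq:dop} we need a smooth counterpart of Lemma \ref{lem:cubic}.

\begin{lemma}\label{lem:sine}
There is a universal $t\in(0,1]$ such that, for all $m\le n$, the $m\times m$ upper left blocks $M_m,N_m$ of $M,N$ satisfy
$$
\Ex\Tr\sin(tN_m/\sqrt m)-\Ex\Tr\sin(tM_m/\sqrt m)\ge c\,m^{3/2}/\sqrt n.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sine}]
Set $A=tM_m/\sqrt m$ and $B=tN_m/\sqrt m$. Proposition \ref{prop:coupling}, applied to $m$ unit eigenvalues, couples them so that $\|A\|_\infty+\|B\|_\infty\le Ct\,\Xi$ and $\|A-B\|_1\le Ct\,\Xi m^{3/2}/\sqrt n$. The function $\varphi(u)=\sin u-u+u^3/6$ satisfies $|\varphi'(u)|\le u^4$. Integrating along the segment from $B$ to $A$ gives
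$$
\Ex|\Tr\varphi(A)-\Tr\varphi(B)|\le Ct^5m^{3/2}/\sqrt n.
$$
Moreover $\Ex\Tr A=\Ex\Tr B=\Ex\Tr B^3=0$, and $\Ex\Tr A^3\ge t^3m^{3/2}/\sqrt n$ by \eqref{eq:third}. The difference in the statement is thus at least $(t^3/6-Ct^5)m^{3/2}/\sqrt n$, and we take $t$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Rescale so that $\sigma_\ell=1$. Then $F_\ell=X$, $Z_\ell=Y$ and $1/\sqrt2\le r_1\le1$. For the upper bounds we may assume that $\Sigma$ has finite rank $d$, because $P_dXP_d\to X$ and $P_dYP_d\to Y$ in $L^2$. We may also assume that the test function $h$ is smooth.

We use the standard Gaussian interpolation formula (see \cite[Chapter 6]{NP}). Suppose that a random vector $U$ and a random matrix $\Gamma$ satisfy $\Ex\langle U,\nabla f(U)\rangle=\Ex\langle\Gamma,\nabla^2f(U)\rangle$ for all smooth $f$ with bounded first and second derivatives. If $V\sim\mathcal N(0,S)$ is independent of $(U,\Gamma)$, then
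\begin{equation}\label{eq:interp}
\Ex h(U)-\Ex h(V)=\frac12\int_0^1\Ex\big\langle\Gamma-S,\nabla^2h(\sqrt u\,U+\sqrt{1-u}\,V)\big\rangle\,du.
\end{equation}

\emph{Proof of \eqref{eq:dhs}.} Write $x\odot y=(x\otimes y+y\otimes x)/2$. Gaussian integration by parts in the $a_{\ell,m}$ gives
$$
\Ex\langle X,\nabla f(X)\rangle=\frac2n\sum_{m,j}\lambda_j\,\Ex\,\nabla^2f(X)[e_j\odot a_{\ell,m},e_j\odot a_{\ell,m}].
$$
So, for $U=X$, we can take as $\Gamma$ the compression to symmetric tensors of twice the Kronecker product of $\Sigma$ and $\hat\Sigma$. Its mean $S$ is the covariance of $X$. The Hilbert-Schmidt norm of $\Gamma-S$ is at most $2\|\Sigma\|_2\|\hat\Sigma-\Sigma\|_2$, and $\Ex\|\hat\Sigma-\Sigma\|_2\le n^{-1/2}$. Now \eqref{eq:interp} gives the first inequality in \eqref{eq:dhs}. The second follows from $\|\Sigma\|_2\le r_1$.

\emph{Upper bound in \eqref{eq:dop}.} We replace one column at a time, as Bubeck and Ganguly \cite{BG} do for the relative entropy. Take $X$ and $Y$ independent. Let $H_k$ have the entries of $X$ when $\max(i,j)\le k$ and those of $Y$ otherwise, so that $H_0=Y$ and $H_d=X$. Condition on $g_1,\dots,g_{k-1}$ and on the entries $Y_{ij}$ with $\max(i,j)>k$. In orthonormal coordinates, $H_k$ and $H_{k-1}$ differ only in that
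$$
U=(\sqrt2X_{1k},\dots,\sqrt2X_{k-1,k},X_{kk})
$$
replaces a Gaussian vector with covariance $S=2\lambda_k\diag(\lambda_1,\dots,\lambda_k)$.

Put $u_i=\sqrt{2\lambda_i\lambda_k/n}\,g_i$ for $i<k$ and $u_k=\lambda_kg_k/\sqrt n$. Then $U_i=\langle u_i,g_k\rangle-\operatorname{div}_{g_k}u_i$ for all $i\le k$. Integration by parts in $g_k$ shows that we can take $\Gamma_{ij}=\langle u_i,\nabla_{g_k}U_j\rangle$, that is,
$$
\Gamma=2\lambda_kJ(P_k\hat\Sigma P_k)J^{-1},\qquad J=\diag(1,\dots,1,2^{-1/2}).
$$
Hence $\|\Gamma-S\|_1\le2\sqrt2\,\lambda_kn^{-1/2}\|P_kXP_k\|_1$, and \eqref{eq:interp} gives
\begin{equation}\label{eq:lindeberg}
\dop(X,Y)\le\sqrt{2/n}\,\sum_k\lambda_k\,\Ex\|P_kXP_k\|_1.
\end{equation}

To bound the trace norms, let $X^{i}$ keep the entries of $X$ whose smaller index is $i$. It has rank at most $2$ and $\Ex\|X^{i}\|_2^2=2\lambda_ir_i$. So $\Ex\|X^{i}\|_1\le2\sqrt{\lambda_ir_i}\le\sqrt i\,\lambda_i+r_i/\sqrt i$. The block of $X$ with both indices above $n$ has expected trace norm at most $2\sqrt n\,r_{n+1}$. Adding this to the sum over $i\le n$, we obtain
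$$
\Ex\|X\|_1\le4\sum_j\sqrt{j\wedge n}\,\lambda_j.
$$
We apply this to the spectrum $(\lambda_1,\dots,\lambda_k)$ and insert it in \eqref{eq:lindeberg}. Since $\sqrt j\le\sum_{i\le j}i^{-1/2}$,
$$
\dop(X,Y)\le\frac C{\sqrt n}\sum_{j,k}\sqrt{j\wedge k\wedge n}\,\lambda_j\lambda_k\le\frac C{\sqrt n}\sum_{i\le n}\frac{r_i^2}{\sqrt i}.
$$

\emph{Lower bound in \eqref{eq:dop}.} By the Cauchy-Schwarz inequality, $(\sum_{i=k}^n\lambda_i)^2\le Ck^{-1/4}\sum_{i=k}^ni^{5/4}\lambda_i^2$. Therefore
\begin{equation}\label{eq:hardy}
\frac1{\sqrt n}\sum_{k\le n}\frac{r_k^2}{\sqrt k}\le\frac C{\sqrt n}\sum_{i\le n}i^{3/2}\lambda_i^2+Cr_{n+1}^2.
\end{equation}
We show that each of the two terms on the right is at most $C\dop(X,Y)$.

Let $m$ run over the powers of two with $2m-1\le n$ and $\lambda_{2m-1}>0$. With $I_m$ as before and $t$ from Lemma \ref{lem:sine}, define
$$
\Lambda_mx=\big(x_{ij}/\sqrt{\lambda_i\lambda_j}\big)_{i,j\in I_m},\qquad h(x)=\sum_mm\lambda_{2m-1}^2\Tr\sin(t\Lambda_mx/\sqrt m).
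$$
On symmetric $m\times m$ matrices, $\Tr\sin$ has gradient of norm at most $\sqrt m$. Its Hessian has operator norm at most $1$, because its eigenvalues are divided differences of the cosine. Also, $\Lambda_m$ has norm at most $1/\lambda_{2m-1}$. So the $m$-th term of $h$ has gradient at most $m\lambda_{2m-1}$ and Hessian at most $1$. The terms depend on orthogonal sets of coordinates, and $\sum_mm\lambda_{2m-1}\le r_1\le1$. Thus $h$ is admissible, and Lemma \ref{lem:sine} gives
$$
\dop(X,Y)\ge\frac c{\sqrt n}\sum_mm^{5/2}\lambda_{2m-1}^2\ge\frac c{\sqrt n}\sum_{i\le n}i^{3/2}\lambda_i^2.
$$

For the second term, we use the Lasry-Lions regularization \cite{LL}. For $0<\delta\le1$, a $1$-Lipschitz function on a Euclidean space lies within uniform distance $\delta$ of a $1$-Lipschitz function whose gradient is $\delta^{-1}$-Lipschitz. After mollification, $\delta$ times the latter function is admissible for $\dop$. Applying Kantorovich duality to $P_dXP_d$ and $P_dYP_d$, and letting $d\to\infty$, we get
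$$
\W_1^{(2)}(X,Y)\le2\delta+\dop(X,Y)/\delta.
$$
We choose $\delta=\W_1^{(2)}(X,Y)/4$, which is at most $1/2$. Then $\dop(X,Y)\ge\W_1^{(2)}(X,Y)^2/8\ge c\,r_{n+1}^2$ by Corollary \ref{cor:schatten}. Together with \eqref{eq:hardy}, this concludes the proof.
\end{proof}

\subsection{The exact constant}

When the shape of the spectrum does not change with $\ell$, the constant in the quadratic Hilbert-Schmidt case can be identified.

\begin{theorem}\label{thm:constant}
Under Condition \ref{cond}, suppose that the eigenvalues of $\mathscr F_\ell/\mathcal C_\ell$ do not depend on $\ell$, and denote them by $\lambda_1\ge\lambda_2\ge\cdots$. Then
$$
\lim_{\ell\to\infty}(2\ell+1)\,\W_2^{(2)}(F_\ell,Z_\ell)^2=\frac{\kappa}{1+\sum_j\lambda_j^2},
$$
where, with sums over the positive eigenvalues,
$$
\kappa=2\sum_{i<j<k}\frac{\lambda_i\lambda_j\lambda_k}{\lambda_i+\lambda_j+\lambda_k}+2\sum_{i\ne j}\frac{\lambda_i^2\lambda_j}{2\lambda_i+\lambda_j}+\frac89\sum_i\lambda_i^2.
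$$
The limit is finite if and only if $\sum_kr_k^2<\infty$.
\end{theorem}

\begin{remark}
For real-valued fields the limit is $4/9$, in agreement with Rio's one-dimensional result \cite{Rio}. Related asymptotic upper bounds for isotropic vectors in finite dimension are due to Bonis \cite{Bon}. The first step of the proof is the classical linearization of the quadratic Wasserstein distance \cite[Chapter 8]{AGS}; the coupling of Section \ref{sec:coupling} then allows the passage to infinite rank. We have not identified the constant for other norms, or for spectra whose shape varies with $\ell$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Let $X,Y$ be as in \eqref{eq:model}, and write $w_n=\W_2^{(2)}(X,Y)$. By homogeneity, we must show that $nw_n^2\to\kappa$.

\emph{Finite rank.} Suppose that the rank is $d$. Let $\gamma$ be the law of $Y$, a nondegenerate Gaussian measure on the symmetric $d\times d$ matrices, and use the coupling of Proposition \ref{prop:coupling}. By Lemma \ref{lem:chi}, as $n\to\infty$,
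$$
\sqrt nD_j\to N_{jj}/2,\qquad\sqrt nD_j'\to(N_{jj}^2-2)/3-(j-1).
$$
By \eqref{eq:diff}, \eqref{eq:D} and dominated convergence, $\sqrt n(X-Y)\to\Theta(Y)$ in every $L^p$, $p<\infty$, for a polynomial vector field $\Theta$. In particular $w_n=O(n^{-1/2})$. For $f$ a polynomial or in $C_c^\infty$, it also follows that
\begin{equation}\label{eq:firstorder}
\sqrt n\,\big(\Ex f(X)-\Ex f(Y)\big)\to\langle\nabla f,\Theta\rangle_{L^2(\gamma)}.
\end{equation}
Let $\mathcal G$ be the space of gradients of the Sobolev space $H^1(\gamma)$, which is closed in $L^2(\gamma)$. Let $\Theta_0$ be the projection of $\Theta$ onto $\mathcal G$. Recall that both $C_c^\infty$ and the polynomials are dense in $H^1(\gamma)$. We claim that $\sqrt n\,w_n\to\|\Theta_0\|_{L^2(\gamma)}$.

For $f\in C_c^\infty$, Taylor's formula under an optimal coupling gives
$$
|\Ex f(X)-\Ex f(Y)|\le\|\nabla f\|_{L^2(\gamma)}w_n+C_fw_n^2.
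$$
With \eqref{eq:firstorder}, this shows $\liminf\sqrt n\,w_n\ge\|\Theta_0\|_{L^2(\gamma)}$.

Conversely, let $v$ be a smooth compactly supported field with $\operatorname{div}(v\gamma)=0$. Its flow $\Psi_t$ preserves $\gamma$. Coupling $X$ with $\Psi_{1/\sqrt n}(Y)$ gives $\limsup\sqrt n\,w_n\le\|\Theta-v\|_{L^2(\gamma)}$. Such fields $v$ are dense in $\mathcal G^\perp$. Indeed, a field of $L^2(\gamma)$ orthogonal to all of them is curl-free in the sense of distributions. It is therefore a gradient, and it belongs to $\mathcal G$ by the Gaussian Poincar\'e inequality. Letting $v\to\Theta-\Theta_0$ proves the claim.

To compute $\Theta_0$, use the orthonormal coordinates $x_{ii}$ and $\sqrt2x_{ij}$, $i<j$, indexed by letters $a,b,e$. Under $\gamma$ they are independent, and the one attached to $\{i,j\}$ has variance $v_a=2\lambda_i\lambda_j$. Put $t_{abe}=\sqrt n\,\Ex[X_aX_bX_e]$, which does not depend on $n$. The cumulants of $X$ of order four or more are $O(1/n)$. So, for a polynomial $f$, the limit in \eqref{eq:firstorder} equals $\frac16\sum t_{abe}\,\Ex\,\partial_a\partial_b\partial_ef(Y)$. Define
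$$
\psi(y)=\frac16\sum_{a,b,e}\frac{t_{abe}}{v_av_b+v_bv_e+v_ev_a}:\!y_ay_by_e\!:,
$$
where the colons denote the Wick product. The monomial $:\!y_ay_by_e\!:$ is an eigenfunction of $-\Delta+\sum_{a'}v_{a'}^{-1}y_{a'}\partial_{a'}$ with eigenvalue $v_a^{-1}+v_b^{-1}+v_e^{-1}$. Also $\Ex[f(Y):\!Y_aY_bY_e\!:]=v_av_bv_e\,\Ex\,\partial_a\partial_b\partial_ef(Y)$. Hence $\langle\nabla f,\nabla\psi\rangle_{L^2(\gamma)}=\langle\nabla f,\Theta\rangle_{L^2(\gamma)}$ for every polynomial $f$. Thus $\Theta_0=\nabla\psi$, and taking $f=\psi$ gives
$$
\|\Theta_0\|_{L^2(\gamma)}^2=\frac16\sum_{a,b,e}\frac{t_{abe}^2}{v_av_b+v_bv_e+v_ev_a}.
$$
With $i,j,k$ distinct, the only triples with $t_{abe}\ne0$ are, up to order, $(ij,jk,ki)$, $(ii,ij,ij)$ and $(ii,ii,ii)$. By \eqref{eq:third}, their values are $2\sqrt2\lambda_i\lambda_j\lambda_k$, $4\lambda_i^2\lambda_j$ and $8\lambda_i^3$. They occur in $6$, $3$ and $1$ orders respectively, and they give the three sums in $\kappa$.

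\emph{Infinite rank.} Let $\kappa_d$ be the constant for the spectrum $(\lambda_1,\dots,\lambda_d)$. Projecting onto the upper left $d\times d$ block gives $\liminf nw_n^2\ge\kappa_d$, and $\kappa_d\uparrow\kappa$. Since $\kappa\ge\frac23\sum_{j<k}(j-1)\lambda_j\lambda_k$ and $r_1=1$,
$$
\sum_kr_k^2=\sum_{i,j}(i\wedge j)\lambda_i\lambda_j\le3\kappa+2.
$$
So if $\sum_kr_k^2=\infty$, then $\kappa=\infty$ and there is nothing more to prove.

Assume that $\sum_kr_k^2<\infty$. In the coupling of Proposition \ref{prop:coupling}, the block $P_dXP_d$ depends only on the upper left $d\times d$ block of $N$. Using independent randomness, replace $P_dYP_d$ by a copy that is optimally coupled with $P_dXP_d$. This copy is independent of the other entries of $N$, so the law of $Y$ is unchanged. By \eqref{eq:diff} and \eqref{eq:D}, the remaining entries satisfy
$$
n\,\Ex(M_{ij}-N_{ij})^2\le Cj\quad(i>j),\qquad n\,\Ex(M_{jj}-N_{jj})^2\le Cj^2.
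$$
Consequently,
$$
\limsup_{n\to\infty}nw_n^2\le\kappa_d+C\sum_{i>d}\Big(i^2\lambda_i^2+\sum_{j<i}j\lambda_i\lambda_j\Big).
$$
The series converges, by \eqref{eq:tau} and our assumption. Letting $d\to\infty$ shows that $nw_n^2\to\kappa<\infty$.
\end{proof}

\section*{Appendix}

The following estimate is of a classical kind. We give a short proof, based on Temme's change of variables \cite{Tem}.

\begin{lemma}\label{lem:chi}
Let $Q_\nu$ be the increasing map that carries $\mathcal N(0,1)$ to $\chi^2_\nu$. For all $\nu\ge1$ and $z\in\mathbb R$,
$$
|Q_\nu(z)-\nu-\sqrt{2\nu}\,z|\le C(1+z^2).
$$
Moreover, for fixed $z$, $Q_\nu(z)-\nu-\sqrt{2\nu}\,z\to\frac23(z^2-1)$ as $\nu\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:chi}]
The limit is the first term of the Cornish-Fisher expansion \cite{CF}, so we only prove the bound.

Write a $\chi^2_\nu$ variable as $\nu e^u$. Then $u$ has density proportional to $\exp(-\nu\eta^2/4)$, where $\eta=\operatorname{sgn}(u)\sqrt{2(e^u-1-u)}$. The map $u\mapsto\eta$ is a smooth increasing diffeomorphism of $\mathbb R$, and its inverse satisfies $u'(\eta)=\eta/(e^u-1)$. The function
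$$
(\log u')'(\eta)=\frac1\eta-\frac{\eta e^u}{(e^u-1)^2}
$$
is continuous on $\mathbb R$ and vanishes at $\pm\infty$. Its absolute value is therefore bounded by some constant $b$.

The variable $\zeta=\sqrt{\nu/2}\,\eta$ has density proportional to $e^{-\zeta^2/2}u'(\sqrt{2/\nu}\,\zeta)$. By the monotone likelihood ratio property, its law lies stochastically between $\mathcal N(-b\sqrt{2/\nu},1)$ and $\mathcal N(b\sqrt{2/\nu},1)$. So the increasing map $z\mapsto\zeta(z)$ that carries $\mathcal N(0,1)$ to this law satisfies $|\zeta(z)-z|\le b\sqrt{2/\nu}$.

Finally, $|e^{u(\eta)}-1-\eta|\le C\eta^2$ on $\mathbb R$, as one sees near $0$ and at $\pm\infty$. Hence $|Q_\nu(z)-\nu-\sqrt{2\nu}\,\zeta(z)|\le C\zeta(z)^2$, and the bound follows.
\end{proof}

\end{document}
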